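\documentclass[reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
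\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On stable cycles of codimension one in positively curved spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that Simons' instability theorem for minimal
hypersurfaces does not extend to the stable currents of Lawson and Simons,
even when the curvature operator is positive. For every $n\geq3$, the sum of
twelve great spheres and one quadric in $\bbS^n$ is a strictly stable integral
$(n-1)$-cycle of multiplicity one, for a metric which has positive curvature
operator and is arbitrarily $C^1$-close to the round one. We also treat the
intermediate dimensions. Together with Cheng's geodesic nets, this shows that
there is no dimension and no codimension in which positive sectional curvature
excludes stable integral varifolds from a sphere. Our metrics are not
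quarter-pinched.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Context}
A minimal submanifold is stable when no deformation lowers its volume to second
order. Positive curvature rules this out in two classical situations.
Synge~\cite{Syn36} proved that closed geodesics are unstable in an orientable
manifold of even dimension and positive sectional curvature.
Simons~\cite{Sim68} proved that closed two-sided minimal hypersurfaces are
unstable as soon as the Ricci curvature is positive.

Lawson and Simons~\cite{LS73} extended the notion of stability to integral
currents and varifolds, by deforming them with the flows of ambient vector
fields. They showed that the round sphere carries no stable cycle of
intermediate dimension, and conjectured the same for closed, simply connected,
quarter-pinched manifolds. Howard~\cite{How85} proved nonexistence of stable
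varifolds under stronger pinching, with constants depending on the dimensions.
Howard and Wei~\cite{HW15} proved that no stable current exists for metrics
$C^2$-close to the round one.

The theorems of Synge and Simons need no pinching, but they concern smooth
submanifolds, and one can ask whether they survive in the setting of Lawson and
Simons. For curves they do not. Cheng~\cite{Che24} found stable geodesic nets
in positively curved convex hypersurfaces of every dimension $n\geq2$; see
also~\cite{Che22}. His example with $n=2$ has codimension one. Its product with
a round $\bbS^{n-2}$ is stable too, and the ambient Ricci curvature is positive
for $n\geq4$. These products have flat $2$-planes, are not spheres, and give
nothing in dimension three. To our knowledge, the hypersurface question has
remained open in the class of manifolds considered by Lawson and Simons:
\begin{quote}
\emph{Can a sphere of dimension $n\geq3$ with positive sectional curvature
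contain a stable integral cycle of codimension one?}
\end{quote}
A negative answer would prove the codimension-one case of their conjecture for
cycles, with no use of the pinching. We show that the answer is positive for
every $n\geq3$.

\subsection{Main results}
Write $\R^{n+1}=\C^2\oplus\R^{n-3}$, with coordinates $(z,w,x')$, and let $g_0$
be the unit round metric of $\bbS^n$. The set
\[
 \{\Re(z\bar w)\,\Im(z^6)\,\Im(w^6)=0\}\subset\bbS^n
\]
is the union of twelve great spheres and a quadric $\Lambda$, which is the
Clifford torus when $n=3$. Once oriented, these thirteen sheets add up to an
integral $(n-1)$-cycle $T$ of multiplicity one.

Theorem~\ref{thm:main} gives, for every $n\geq3$ and $\epsilon>0$, a smooth
metric $g$ on $\bbS^n$ whose curvature operator $\mathcal R_g$ satisfies
\[
 \|g-g_0\|_{C^1}<\epsilon,\qquad 0<\mathcal R_g<1+\epsilon,
\]
and for which $T$ is stationary and
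\[
 \delta^2T(V)\geq c\int|V^\perp|^2\,d\|T\|
\]
for some $c>0$ and every smooth vector field $V$. Consequently, any theorem
excluding stable cycles of codimension one from positively curved spheres needs
more than positivity. Moreover, the $C^2$-neighbourhood of Howard and Wei
cannot be replaced by a $C^1$-neighbourhood, even among metrics with positive
curvature operator.

Each sheet of $T$ is unstable when taken alone. What makes the sum stable is
that seven sheets meet along each of $\{z=0\}$ and $\{w=0\}$, where one ambient
vector must account for seven normal displacements. We split the second
variation into its Ricci term and the remainder, which we call the reduced
form, and proceed in three steps.
\begin{enumerate}
\item For the round metric, a Fourier decomposition along the Hopf fibres
shows that the reduced form is nonnegative, with a four-dimensional kernel.
\item Shortening the Hopf fibres by a small amount $\sigma$ keeps all sheets
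minimal. On this kernel the quadric gains a term of order $\sigma$, while the
great spheres lose only a term of order $\sigma^2$.
\item A change of metric in a thin layer around $T$ lowers the normal Ricci
curvature to order $\sigma^{3/2}$ on nearly all of $T$, and keeps the
curvature operator positive.
\end{enumerate}

Several ingredients come from earlier work. The plan of making the curvature
negligible along the cycle, and of removing the remaining null directions by
constraints at the junctions, is that of Cheng~\cite{Che24,Che22} for nets. The
Jacobi spectrum of the Clifford torus in Berger spheres was studied by Torralbo
and Urbano~\cite{TU22}. The metrics of the second step belong to the family
with minimal equators found by Ambrozio, Marques and Neves~\cite{AMN25}. The
third step is an instance of the local flexibility of B\"ar and
Hanke~\cite{BH22}. We prove directly the special cases that we use.

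For completeness, Theorem~\ref{thm:higher} treats the easier dimensions
$2\leq k\leq n-2$, where a single great sphere can be made stable. With Cheng's
nets, it follows that for all $1\leq k\leq n-1$ some positively curved metric on
$\bbS^n$ carries a stable integral $k$-varifold; see Corollary~\ref{cor:all}.
The minimum curvature of our metrics is small, so we do not decide the
codimension-one case of the Lawson--Simons conjecture at the constant $1/4$.

\subsection{Organisation}
Section~\ref{sec:framework} recalls the second variation of a cycle and proves
the lemma used to lower the curvature. Section~\ref{sec:round} defines $T$ and
studies its reduced form for the round metric. Section~\ref{sec:berger} shows
that this form becomes positive when the Hopf fibres are shortened.
Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:higher}
deals with higher codimension.

\section{Second variation of a cycle}\label{sec:framework}
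We write $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, with the sign for which $R(X,Y,Y,X)$ is the
sectional curvature of an orthonormal pair. The curvature operator
$\mathcal R_g$ is normalised to be the identity on the unit sphere.

\subsection{Stable cycles}
Let $T$ be an integral $k$-cycle in a closed manifold $(M,g)$, and let $V$ be a
smooth vector field with flow $\varphi_\rho$. We denote by $\delta T(V)$ and
$\delta^2T(V)$ the first two derivatives at $\rho=0$ of the mass of
$(\varphi_\rho)_\#T$. The cycle is stationary if $\delta T(V)=0$ for every $V$.
In that case, for an orthonormal basis $\{e_i\}$ of its tangent plane,
\begin{equation}\label{eq:ambient}
 \delta^2T(V)=\int\Big(\sum_i|(\nabla_{e_i}V)^\perp|^2+(\dv_TV)^2
 -\sum_{i,j}g(\nabla_{e_i}V,e_j)\,g(\nabla_{e_j}V,e_i)
 -\sum_iR(V,e_i,e_i,V)\Big)\,d\|T\|;
\end{equation}
see~\cite{LS73}. Let $\Sigma$ be a smooth minimal submanifold with second
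fundamental form $A$, and suppose that $V|_\Sigma$ has compact support. Then
the integral~\eqref{eq:ambient} over $\Sigma$ equals
\begin{equation}\label{eq:normal}
 \int_\Sigma\Big(|\nabla^\perp V^\perp|^2-|g(A,V^\perp)|^2
 -\sum_iR(V^\perp,e_i,e_i,V^\perp)\Big);
\end{equation}
see~\cite{Sim68}. For a hypersurface with unit normal $\nu$ and $v=g(V,\nu)$,
the integrand is $|\nabla v|^2-|A|^2v^2-\Ric(\nu,\nu)v^2$.

\begin{definition}\label{def:stable}
The cycle $T$ is \emph{stable} if, for every $V$, the mass of
$(\varphi_\rho)_\#T$ has a local minimum at $\rho=0$. It is
\emph{strictly stable} if it is stable and there is $c>0$ such that
$\delta^2T(V)\geq c\int|V^\perp|^2\,d\|T\|$ for every $V$.
\end{definition}
The first notion is that of Lawson and Simons. It depends only on the varifold
of $T$, and the field $V$ is not required to vanish near the singular set.

\subsection{Lowering the curvature along a submanifold}
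Let $\Sigma\subset M^n$ be an embedded submanifold, not necessarily closed, with
normal bundle $N\Sigma$. A section $B$ of $S^2T^*\Sigma\otimes S^2N^*\Sigma$
defines an algebraic curvature tensor $R_B$ along $\Sigma$ by
\begin{equation}\label{eq:RB}
 R_B(X,Y,Y,X)=B(X^\top,X^\top;Y^\perp,Y^\perp)
 -2B(X^\top,Y^\top;X^\perp,Y^\perp)+B(Y^\top,Y^\top;X^\perp,X^\perp).
\end{equation}

\begin{lemma}\label{lem:lowering}
Let $\cC$ be an open, convex, $\mathrm O(n)$-invariant set of algebraic
curvature tensors, and let $B$ have compact support. Assume that $R^g\in\cC$ on
$M$ and that $R^g-R_B\in\cC$ along $\Sigma$. Then there are smooth metrics
$\tilde g$, arbitrarily $C^1$-close to $g$ and equal to $g$ outside an
arbitrarily small neighbourhood of $\spt B$, such that:
\begin{enumerate}
\item $\tilde g$ and $g$ have the same $1$-jet along $\Sigma$;
\item $R^{\tilde g}=R^g-R_B$ along $\Sigma$;
\item $R^{\tilde g}\in\cC$ on $M$.
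\end{enumerate}
\end{lemma}
\begin{proof}
Near $\spt B$, write points as $\exp_p y$ with $y\in N_p\Sigma$, and let $\pi$
be the projection to $\Sigma$. Put $h=B_p(d\pi\,\cdot,d\pi\,\cdot\,;y,y)$, so
that $|h|=O(|y|^2)$ and $|\nabla h|=O(|y|)$. Choose a smooth function
$\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$,
and set
\[
 \beta_j=\beta\big(j^{-1}\log(j|y|)\big),\qquad g_j=g+\beta_jh.
\]
The function $\beta_j$ equals $1$ near $\Sigma$, vanishes for $|y|\geq1/j$, and
satisfies $|y||\nabla\beta_j|+|y|^2|\nabla^2\beta_j|\leq C/j$. Hence $g_j\to g$
in $C^1$, assertion (1) holds, and
$\nabla^2(g_j-g)=\beta_j\nabla^2h+o(1)$ uniformly.

The second-order part of the linearised curvature sends $h$ to
\[
 -\tfrac12\big(\nabla^2_{X,X}h(Y,Y)-2\nabla^2_{X,Y}h(X,Y)
 +\nabla^2_{Y,Y}h(X,X)\big).
\]
Along $\Sigma$ we have
$\nabla^2_{X,Z}h(Y,W)=2B(Y^\top,W^\top;X^\perp,Z^\perp)$, so this expression is
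$-R_B(X,Y,Y,X)$. This gives (2). It also shows that, on the support of $g_j-g$,
\[
 R^{g_j}(\exp_py)=R^g(p)-\beta_jR_B(p)+o(1)
\]
uniformly. By convexity, the tensors $R^g(p)-\theta R_B(p)$, with
$p\in\spt B$ and $0\leq\theta\leq1$, form a compact subset of $\cC$. Thus (3)
holds for $\tilde g=g_j$ when $j$ is large.
\end{proof}

\section{The reduced form on the round sphere}\label{sec:round}
From now until the end of Section~\ref{sec:main}, $n\geq3$ is fixed. The letters
$c$ and $C$ denote positive constants which depend only on $n$ and may change
from line to line. The brackets $\langle\cdot,\cdot\rangle$ denote the real
Euclidean inner product.

\subsection{The cycle}
On $\bbS^n\subset\C^2\oplus\R^{n-3}$, put $r=(|z|^2+|w|^2)^{1/2}$. For
$\theta_j=j\pi/6$, $j=1,\ldots,6$, define
\[
 \Lambda=\{\Re(z\bar w)=0\},\qquad
 Z_j=\{\Re(e^{-i\theta_j}z)=0\},\qquad
 W_j=\{\Re(e^{-i\theta_j}w)=0\}.
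\]
Let $\cS$ be the set of these thirteen sheets. Their round unit normals are
\[
 \nu_\Lambda=r^{-1}(w,z,0),\qquad
 \nu_{Z_j}=(e^{i\theta_j},0,0),\qquad
 \nu_{W_j}=(0,e^{i\theta_j},0).
\]
For $n\geq4$, the quadric is singular along $\{r=0\}\cong\bbS^{n-4}$, which has
codimension three in $\Lambda$. We orient each sheet as the boundary of the set
where its defining function is negative, and put
\begin{equation}\label{eq:T}
 T=\sum_{S\in\cS}[S].
\end{equation}
Distinct sheets meet in sets of measure zero. Hence $T$ is an integral cycle of
multiplicity one, and the mass of its image under a diffeomorphism is the sum
of the areas of the images of the sheets.

We write $S^0$ for the intersection of $S$ with $\bbS^3=\{x'=0\}$. The torus
$\Lambda^0$ and its normal are parametrised by
\begin{equation}\label{eq:torus}
 y(s,\tau)=e^{i\tau}(\cos s,i\sin s),\qquad
 \nu_\Lambda=e^{i\tau}(i\sin s,\cos s),
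\end{equation}
with $(s,\tau)$ taken modulo $(\pi,\pi)$ and $(0,2\pi)$. Its metric is
$ds^2+d\tau^2$, its area is $2\pi^2$, and $|A|^2=2$. It contains the circles
$\{w=0\}=\{s=0\}$ and $\{z=0\}=\{s=\pi/2\}$.

\subsection{The three-dimensional case}
For a family $u=(u_S)_{S\in\cS}$ with $u_S\in H^1(S^0)$, put
\[
 \ell(u)=\int_{\Lambda^0}\big(|\nabla u_\Lambda|^2-2u_\Lambda^2\big)
 +\sum_{S\neq\Lambda}\int_{S^0}|\nabla u_S|^2.
\]
Let $\cH$ be the space of families with the following property: on each of the
circles $\{w=0\}$ and $\{z=0\}$ there is a $\C^2$-valued $L^2$ function $U$ such
that $u_S=\langle U,\nu_S\rangle$ for all sheets $S$ containing that circle.

On the circle $\{w=0\}$, where $z=e^{i\tau}$, let $\omega(\tau)$ be the second
component of $U$. The condition reads
\begin{equation}\label{eq:constraint}
 u_{W_j}=\Re(e^{-i\theta_j}\omega),\qquad u_\Lambda=\Re(e^{-i\tau}\omega).
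\end{equation}
Since $\sum_je^{2i\theta_j}=0$, we have
$\omega=\frac13\sum_je^{i\theta_j}u_{W_j}$. Thus~\eqref{eq:constraint} is a
system of linear relations between traces. The other circle is obtained by
exchanging $z$ and $w$, so $\cH$ is closed in $\bigoplus_SH^1(S^0)$.

For $a\in\C^2$, let $\kappa_a=(\langle a,\nu_S\rangle)_{S\in\cS}$. These
families form a four-dimensional subspace $\cK\subset\cH$. The function
$\langle a,\nu_S\rangle$ is constant on each great sphere, and it is an
eigenfunction with eigenvalue $2$ on $\Lambda^0$. Therefore
\begin{equation}\label{eq:null}
 \ell(\kappa_a,u)=0\qquad\text{for all }u\in\textstyle\bigoplus_SH^1(S^0),
\end{equation}
whether or not $u$ belongs to $\cH$. Let $\Pi$ be the $L^2$-orthogonal
projection onto $\cK$.

\begin{proposition}\label{prop:three}
There is $c>0$ such that $\ell(u)\geq c\|u-\Pi u\|_{H^1}^2$ for all $u\in\cH$.
\end{proposition}
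\begin{proof}
Expand $u_\Lambda=\sum_{q\in\mathbb Z}f_q(s)e^{iq\tau}$, where
$f_q(s+\pi)=(-1)^qf_q(s)$. The torus contributes $2\pi\sum_qI_q$ to $\ell(u)$,
with
\[
 I_q=\int_0^\pi\big(|f_q'|^2+(q^2-2)|f_q|^2\big)\,ds.
\]
For $|q|\geq2$, the term $I_q$ is positive unless $f_q=0$. For $q=\pm1$, the
function $f_q$ is antiperiodic, so $I_q\geq0$, with equality exactly when $f_q$
is a combination of $\cos s$ and $\sin s$. Only $I_0$ can be negative.

Let $\xi$ be the $\frac\pi2$-periodic function equal to
$\cos\big(\sqrt2(s-\frac\pi4)\big)$ on $[0,\frac\pi2]$. It is positive, and
$\xi''=-2\xi$ away from the multiples of $\frac\pi2$. Integrating by parts on
$[0,\frac\pi2]$ and on $[\frac\pi2,\pi]$ gives
\begin{equation}\label{eq:I0}
 I_0=\int_0^\pi\xi^2\big((f_0/\xi)'\big)^2\,ds
 -2\gamma\big(f_0(0)^2+f_0(\tfrac\pi2)^2\big),
 \qquad
 \gamma=\sqrt2\tan\frac{\pi}{2\sqrt2}=2.85\ldots<3.
\end{equation}

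The great spheres compensate for the negative term. A hemisphere is conformal
to a disc, by a map which is isometric on the boundary. Hence a real function
on $\bbS^2$ with trace $\sum_qb_qe^{iq\tau}$ on an equator has Dirichlet energy
at least $4\pi\sum_q|q||b_q|^2\geq8\pi|b_1|^2$. Write
$\omega=\sum_q\omega_qe^{iq\tau}$. By~\eqref{eq:constraint}, the coefficient
$b_1$ of $u_{W_j}$ is
$\frac12(e^{-i\theta_j}\omega_1+e^{i\theta_j}\overline{\omega_{-1}})$, and
$f_0(0)=\Re\omega_1$. Summing over $j$, we find
\begin{equation}\label{eq:spheres}
 \sum_{j=1}^6\int_{W_j^0}|\nabla u_{W_j}|^2
 \geq12\pi\big(|\omega_1|^2+|\omega_{-1}|^2\big)\geq12\pi f_0(0)^2.
\end{equation}
Exchanging $z$ and $w$, the spheres $Z_j$ contribute at least
$12\pi f_0(\frac\pi2)^2$. Combining this with~\eqref{eq:I0}, we obtain
\[
 \ell(u)\geq\Big(1-\frac\gamma3\Big)\sum_{S\neq\Lambda}\int_{S^0}|\nabla u_S|^2
 +2\pi\sum_{q\neq0}I_q+2\pi\int_0^\pi\xi^2\big((f_0/\xi)'\big)^2\,ds\geq0.
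\]

Suppose that $\ell(u)=0$. Then $u_S$ is constant on each great sphere, so
$f_0(0)=0$ by~\eqref{eq:spheres}. Since $f_0/\xi$ is constant, $f_0=0$. The
vanishing of the other $I_q$ and~\eqref{eq:torus} give
$u_\Lambda=\langle a,\nu_\Lambda\rangle$ for some $a\in\C^2$. After subtracting
$\kappa_a$, we may assume that $u_\Lambda=0$. Now $\omega$ is constant and
$\Re(e^{-i\tau}\omega)=0$ for all $\tau$. Hence $\omega=0$ and $u_{W_j}=0$, and
likewise $u_{Z_j}=0$. Thus the kernel of $\ell$ on $\cH$ is $\cK$.

Finally, $\ell(u)+3\|u\|_{L^2}^2\geq\|u\|_{H^1}^2$, and $\cH$ embeds compactly
in $L^2$. So $\ell$ has discrete spectrum on $\cH$, and its first positive
eigenvalue gives the estimate.
\end{proof}

\subsection{Higher dimensions}
Let $D=\{(r,x')\in\bbS^{n-3}:r\geq0\}$ be the closed hemisphere, with its round
metric $g_D$. For $n=3$ it is the single point $r=1$. The map
$((r,x'),y)\mapsto(ry,x')$ from $D\times\bbS^3$ to $\bbS^n$ pulls $g_0$ back to
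$g_D+r^2g_{\bbS^3}$. It sends $D\times S^0$ onto the sheet $S$, and $\nu_S$
depends only on $y$.

For families $v=(v_S)$ of smooth functions on the products $D\times S^0$, we
use the norm
\begin{equation}\label{eq:norm}
 \|v\|^2=\sum_S\int_S\big(|\nabla v_S|^2+r^{-2}v_S^2\big)
 =\int_D\big(r^2\|\nabla^Dv\|_{L^2}^2+\|v\|_{H^1}^2\big).
\end{equation}
Here the middle term is computed with $g_0$, and the norms inside the last
integral are taken over the surfaces $S^0$. The reduced form of the round
metric is
\begin{equation}\label{eq:L0}
 L_0(v)=\sum_S\int_S\big(|\nabla v_S|^2-|A|^2v_S^2\big)
 =\int_D\big(r^2\|\nabla^Dv\|_{L^2}^2+\ell(v)\big).
\end{equation}
We regard $\kappa_a$ as a family which is constant along $D$.
By~\eqref{eq:null}, $L_0(\kappa_a,v)=0$ for every family $v$.

\begin{proposition}\label{prop:round}
Let $V$ be a smooth vector field on $\bbS^n$, and put
$u_S=\langle V,\nu_S\rangle$. There is $a\in\C^2$ such that
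\[
 L_0(u)\geq c\|u-\kappa_a\|^2.
\]
\end{proposition}
\begin{proof}
Each $u_S$ is smooth on $D\times S^0$, and $u(b,\cdot)\in\cH$ for all $b\in D$.
For $n=3$ the claim is Proposition~\ref{prop:three}, so let $n\geq4$. Write
$\Pi u(b,\cdot)=\kappa_{f(b)}$, where $f:D\to\C^2$ is smooth. Since $\Pi$ is a
fixed projection, $|\nabla f|\leq C\|\nabla^Du\|_{L^2}$. By
Proposition~\ref{prop:three}, \eqref{eq:norm} and~\eqref{eq:L0}, it is enough to
find $a$ with
\begin{equation}\label{eq:hardy}
 \int_D|f-a|^2\leq C\int_Dr^2|\nabla f|^2.
\end{equation}

The function $(ry,x')\mapsto f(r,x')$, with $y\in\bbS^2$, is Lipschitz on
$\bbS^{n-1}$. Let $a$ be its mean and put $F=f-a$. The Poincar\'e inequality
on $\bbS^{n-1}$ gives $\int_Dr^2|F|^2\leq C\int_Dr^2|\nabla F|^2$. The field
$r\nabla r$ vanishes on $\partial D$ and has divergence $1-(n-2)r^2$.
Therefore
\[
 \int_D|F|^2=(n-2)\int_Dr^2|F|^2-2\int_Dr\langle F,\nabla_{\nabla r}F\rangle
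 \leq(n-2)\int_Dr^2|F|^2+\frac12\int_D|F|^2+2\int_Dr^2|\nabla F|^2,
\]
which proves~\eqref{eq:hardy}.
\end{proof}

\section{The reduced form after shortening the Hopf fibres}\label{sec:berger}
Let $J(z,w,x')=(iz,iw,0)$. The field $K(x)=Jx$ is a Killing field of $g_0$ with
$|K|=r$. Put $\eta=\langle K,\cdot\rangle$ and, for $0\leq\sigma\leq\frac12$,
\begin{equation}\label{eq:gsigma}
 g_\sigma=t^{-2/(n-1)}\big(g_0-\sigma\,\eta\otimes\eta\big),
 \qquad t=1-\sigma r^2.
\end{equation}
This is a smooth family of metrics on $\bbS^n$. For $n=3$, they are homothetic
to Berger metrics. We define their reduced forms by
\[
 L_\sigma(v)=\sum_SL_\sigma^S(v_S),\qquad
 L_\sigma^S(v_S)=\int_S\big(|\nabla v_S|^2-|A|^2v_S^2\big),
\]
where the gradient, the second fundamental form and the measure are those of
$g_\sigma$. The norm~\eqref{eq:norm} is kept fixed.

The next lemma is a special case of a result of~\cite{AMN25}.

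\begin{lemma}\label{lem:equators}
Every great sphere $\bbS^{n-1}\subset\bbS^n$ is minimal for $g_\sigma$.
\end{lemma}
\begin{proof}
The $g_\sigma$-area element of a hypersurface is $t^{-1}\sqrt E$ times the
round one, where $E=1-\sigma|K^\top|^2$. Consider $S=\{\langle x,e\rangle=0\}$
with $|e|=1$, and a variation with velocity $ue$. The round area element has
zero derivative, and the round unit normal $\nu$ has derivative
$-\nabla u-ux$.

Put $\psi=\langle K,\nu\rangle$ and $Y=K^\top$, so that $t=E-\sigma\psi^2$. On
$S$, the field $Y$ is Killing, whence $\dv Y=0$ and $YE=0$. Also
$Y\psi=-\langle K,Je\rangle$. The derivatives of $|K|^2$ and $\psi$ along the
variation are therefore $-2u\,Y\psi$ and $-Yu$. This gives
\[
 \dot t=2\sigma u\,Y\psi,\qquad \dot E=-2\sigma(\psi\,Yu-u\,Y\psi).
\]
Since $Y(\psi/t)=t^{-2}(2E-t)\,Y\psi$, the derivative of $t^{-1}\sqrt E$ is
\[
 -\frac{\sigma}{t\sqrt E}(\psi\,Yu-u\,Y\psi)
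 -\frac{2\sigma\sqrt E}{t^2}\,u\,Y\psi
 =-\sigma\,Y\Big(\frac{\psi u}{t\sqrt E}\Big).
\]
Its integral over $S$ vanishes.
\end{proof}

\begin{lemma}\label{lem:quadric}
The regular part of $\Lambda$ is minimal for $g_\sigma$, and
\begin{equation}\label{eq:Lquadric}
 L_\sigma^\Lambda(v)=\int_D\int_{\Lambda^0}t^{\frac2{n-1}-\frac12}
 \Big(r^2|\nabla^Dv|^2+v_s^2+t^{-1}v_\tau^2-2tv^2\Big)\,ds\,d\tau.
\end{equation}
The $g_\sigma$-normal component of a vector $V$ along $\Lambda$ is
$t^{-1/(n-1)}\langle V,\nu_\Lambda\rangle$.
\end{lemma}
\begin{proof}
Parametrise a neighbourhood of $\Lambda^0$ in $\bbS^3$ by
$\cos\varrho\;y(s,\tau)+\sin\varrho\;\nu_\Lambda(s,\tau)$.
By~\eqref{eq:torus}, $\partial_sy=i\nu_\Lambda$ and
$\partial_s\nu_\Lambda=iy$. It follows that
$\eta=r^2(d\tau+\sin2\varrho\,ds)$ and, with $\lambda=t^{-1/(n-1)}$,
\[
 g_\sigma=\lambda^2\Big(g_D+r^2\big(d\varrho^2+\cos^2 2\varrho\;ds^2
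 +t\,(d\tau+\sin2\varrho\;ds)^2\big)\Big).
\]
The functions $r$, $t$ and $\lambda$ depend only on the point of $D$, and
$\Lambda=\{\varrho=0\}$. The only coefficient with nonzero $\varrho$-derivative
on $\Lambda$ is that of $ds\,d\tau$. Hence, up to sign, the only nonzero
entries of $A$ in an orthonormal coordinate frame are the two off-diagonal
entries $\sqrt t/(\lambda r)$ in the directions $\partial_s,\partial_\tau$.
Thus $A$ is trace-free and $|A|^2=2t/(\lambda r)^2$. The area element is
$\lambda^{n-1}r^2\sqrt t=r^2t^{-1/2}$ times that of $D\times\Lambda^0$, which
gives~\eqref{eq:Lquadric}. The unit conormal is $\lambda r\,d\varrho$, which
gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:positive}
There are $c,\sigma_0>0$ with the following property. Let $0<\sigma<\sigma_0$,
let $V$ be a smooth vector field, and let $v_S$ be its $g_\sigma$-normal
component along $S$. Then
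\[
 L_\sigma(v)\geq c\,\sigma\|v\|^2.
\]
\end{proposition}
\begin{proof}
On each great sphere, the induced metric and the second fundamental form
depend smoothly on $\sigma$, and $A=0$ for $\sigma=0$. Together
with~\eqref{eq:Lquadric}, this gives, for arbitrary families $v,v'$,
\begin{equation}\label{eq:continuity}
 |L_0(v,v')|\leq C\|v\|\|v'\|,\qquad
 |(L_\sigma-L_0)(v,v')|\leq C\sigma\|v\|\|v'\|.
\end{equation}

We next evaluate $L_\sigma$ on $\kappa_a$. On a great sphere, $\kappa_a$ is
constant and $|A|^2\leq C\sigma^2$, so the contribution is at least
$-C\sigma^2|a|^2$. On $\Lambda^0$, the function $\langle a,\nu_\Lambda\rangle$
and its derivatives in $s$ and $\tau$ all have squared $L^2$-norm
$\pi^2|a|^2/2$. Therefore
\[
 L^\Lambda_\sigma(\kappa_a)=\frac{\pi^2|a|^2}{2}
 \int_Dt^{\frac2{n-1}-\frac12}\big(1+t^{-1}-2t\big),
 \qquad
 1+t^{-1}-2t=(1-t)(2+t^{-1})\geq3\sigma r^2.
\]
For small $\sigma$, we conclude that
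\begin{equation}\label{eq:gain}
 L_\sigma(\kappa_a)\geq c\,\sigma|a|^2.
\end{equation}

Now put $u_S=\langle V,\nu_S\rangle$, so that $v_S=\phi_Su_S$ for a positive
function $\phi_S$. On a great sphere, $\phi_S$ is smooth in the point and in
$\sigma$, and equals $1$ for $\sigma=0$. On $\Lambda$, it is $t^{-1/(n-1)}$. In
both cases $|\phi_S-1|+|\nabla\phi_S|\leq C\sigma$, whence
$\|v-u\|\leq C\sigma\|u\|$. Take $a$ from Proposition~\ref{prop:round} and
write
\[
 u=\kappa_a+p,\qquad v=\kappa_a+p+e.
\]
Then $L_0(p)=L_0(u)\geq c\|p\|^2$ and $\|e\|\leq C\sigma(|a|+\|p\|)$. Recall
that $L_0(\kappa_a,\cdot)$ vanishes on all families.
By~\eqref{eq:continuity} and~\eqref{eq:gain},
\begin{align*}
 L_\sigma(v)
 &=L_\sigma(\kappa_a)+2(L_\sigma-L_0)(\kappa_a,p+e)+L_\sigma(p+e)\\
 &\geq c\,\sigma|a|^2+c\|p\|^2
 -C\big(\sigma|a|\|p\|+\sigma\|p\|^2+\sigma^2|a|^2\big).
\end{align*}
Young's inequality bounds $C\sigma|a|\|p\|$ by
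$\frac c2\|p\|^2+C'\sigma^2|a|^2$. For small $\sigma$, the right-hand side is
thus at least a fixed multiple of $\sigma(|a|^2+\|p\|^2)$. Since
$\|v\|\leq C(|a|+\|p\|)$, the result follows.
\end{proof}

\section{Stable cycles of codimension one}\label{sec:main}
It remains to make the Ricci term smaller than the gain in
Proposition~\ref{prop:positive}. We first check that the singular set of
$\Lambda$ adds nothing to the variation formulae.

\begin{lemma}\label{lem:variation}
Let $g$ be a smooth metric with the same $1$-jet as $g_\sigma$ at every point of
$\spt T$. Then $T$ is stationary for $g$, and
\begin{equation}\label{eq:split}
 \delta^2T(V)=L_\sigma(v)-\sum_S\int_S\Ric_g(\nu,\nu)\,v_S^2,
\end{equation}
where $\nu$ is the $g$-unit normal and $v_S=g(V,\nu)$. If all the $v_S$ vanish,
the flow of $V$ preserves $T$.
\end{lemma}
\begin{proof}
The induced metrics, normals and second fundamental forms of the sheets are
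those of $g_\sigma$. By Lemmas~\ref{lem:equators} and~\ref{lem:quadric}
and~\eqref{eq:normal}, the first two assertions need an argument only on
$\Lambda$, when $n\geq4$.

Let $\zeta_\rho$ be a smooth function of $r$ with values in $[0,1]$, equal to
$0$ for $r\leq\rho$ and to $1$ for $r\geq2\rho$, with
$|\nabla\zeta_\rho|\leq C/\rho$. The set $\Lambda\cap\{r\leq2\rho\}$ has area
$O(\rho^3)$. Hence $\zeta_\rho V\to V$ in $L^2(\Lambda)$, together with the
tangential derivatives. Also $\zeta_\rho v_\Lambda\to v_\Lambda$ in the
norm~\eqref{eq:norm}. The first variation vanishes on $\zeta_\rho V$, and hence
on $V$. The integrals~\eqref{eq:ambient} and~\eqref{eq:normal} agree for
$\zeta_\rho V$, and both pass to the limit, the second
by~\eqref{eq:continuity}. This proves~\eqref{eq:split}.

Suppose that all the $v_S$ vanish. Then $V$ is tangent to each great sphere, so
its flow preserves them and their common intersection $\{r=0\}$. The regular
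part of $\Lambda$ is a closed submanifold of $\{r>0\}$ to which $V$ is tangent,
so it is preserved as well. A flow does not change the orientations.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $\epsilon>0$. There is a smooth metric $g$ on $\bbS^n$ such
that
\[
 \|g-g_0\|_{C^1}<\epsilon,\qquad 0<\mathcal R_g<1+\epsilon,
\]
and for which the integral $(n-1)$-cycle $T$ of~\eqref{eq:T} is strictly
stable.
\end{theorem}
\begin{proof}
We may assume that $\epsilon<1$. The family $g_\sigma$ is smooth, so
$\|\mathcal R_{g_\sigma}-\mathrm{Id}\|\leq C_0\sigma$ for some $C_0=C_0(n)$. Let
$c_0$ be the constant of Proposition~\ref{prop:positive}. Put
$\mu=\sigma^{3/2}$, and fix $0<\sigma<\sigma_0$ so small that
\[
 \|g_\sigma-g_0\|_{C^1}<\epsilon,\qquad C_0\sigma<\frac\epsilon2,\qquad
 2C_0^2\sigma^2<\mu<\frac12,
\]
and that, for all families $v$,
\begin{equation}\label{eq:mu}
 (n-1)\mu\sum_S\int_Sv_S^2\leq\frac{c_0\sigma}{3}\|v\|^2.
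\end{equation}
Here and below, the integrals use the measure of $g_\sigma$.

Let $\Sigma$ be the set of points which lie on exactly one sheet. It is an
embedded hypersurface, relatively open and of full measure in $\spt T$. We
claim that there is a smooth function $\chi:\Sigma\to[0,1]$, with compact
support, such that for all families $v$
\begin{equation}\label{eq:small}
 2n\sum_S\int_{S\cap\{\chi\neq1\}}v_S^2\leq\frac{c_0\sigma}{3}\|v\|^2.
\end{equation}
By~\eqref{eq:norm}, the integral of $v_S^2$ over $\{r\leq r_0\}$ is at most
$Cr_0^2\|v\|^2$. Fix $r_0$ so that this part uses at most half of the
right-hand side. The set $S\cap\{r\geq r_0\}$ is a compact smooth manifold,
possibly with boundary. On it, the Sobolev inequality bounds an $L^p$-norm of
$v_S$, with $p>2$, by a constant times $\|v\|$. H\"older's inequality now
gives~\eqref{eq:small} whenever $\{\chi\neq1\}$ has small enough measure.

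Write $R$ for the curvature of $g_\sigma$, and define $B$ on $\Sigma$ by
\[
 B(X,X;\nu,\nu)=\chi\,\big(R(X,\nu,\nu,X)-\mu|X|^2\big).
\]
Split the space of bivectors as $(\nu\wedge T\Sigma)\oplus\bigwedge^2T\Sigma$.
By~\eqref{eq:RB}, subtracting $R_B$ changes only the diagonal block of the
curvature operator on $\nu\wedge T\Sigma$. That block becomes
$(1-\chi)R(\cdot,\nu,\nu,\cdot)+\chi\mu\,\mathrm{Id}$, which lies between
$\mu\,\mathrm{Id}$ and the original block. The new operator is therefore less
than $1+\epsilon$. Its quadratic form on a nonzero bivector $b_1+b_2$, split as
above, is at least
\[
 \mu|b_1|^2-2C_0\sigma|b_1||b_2|+\tfrac12|b_2|^2>0,
\]
because $\mu>2C_0^2\sigma^2$.

We apply Lemma~\ref{lem:lowering} to $g_\sigma$, taking for $\cC$ the tensors
whose curvature operator has its spectrum in $(0,1+\epsilon)$. We choose the
neighbourhood of $\spt B$ to stay away from the closed set
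$\spt T\setminus\Sigma$. This gives a metric $g$ which satisfies the two bounds
of the theorem and has the same $1$-jet as $g_\sigma$ on $\spt T$. On $\Sigma$,
\[
 \Ric_g(\nu,\nu)=(1-\chi)\Ric_{g_\sigma}(\nu,\nu)+\chi(n-1)\mu
 \leq(n-1)\mu+2n\,\mathbf 1_{\{\chi\neq1\}}.
\]
By Lemma~\ref{lem:variation}, $T$ is stationary for $g$. Combining
\eqref{eq:split} with Proposition~\ref{prop:positive}, \eqref{eq:mu}
and~\eqref{eq:small}, we obtain
\[
 \delta^2T(V)\geq\frac{c_0\sigma}{3}\|v\|^2
 \geq c\,\sigma\int|V^\perp|^2\,d\|T\|.
\]
If $v\neq0$, the mass has a strict local minimum along the flow of $V$. If
$v=0$, the flow preserves $T$ by Lemma~\ref{lem:variation}. Hence $T$ is
strictly stable.
\end{proof}

\begin{corollary}\label{cor:pinching}
For every $n\geq3$ there is $\delta>0$ such that some metric on $\bbS^n$, with
sectional curvatures in $[\delta,1]$, carries a strictly stable integral
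$(n-1)$-cycle.
\end{corollary}
\begin{proof}
A positive curvature operator gives positive sectional curvature. By
compactness, it suffices to rescale the metric of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:scope}
The stability of $T$ is with respect to all ambient flows, including those
which move the junctions and change the angles between the sheets. We make no
claim about competitors obtained by cutting and pasting. We have also not
estimated the constant $\delta$ in Corollary~\ref{cor:pinching}. The argument
needs $\mu$ to be small, and does not reach $1/4$.
\end{remark}

\section{Stable spheres of higher codimension}\label{sec:higher}
In codimension at least two no junction is needed, because the null directions
of the reduced form can be removed by twisting the normal bundle.

\begin{theorem}\label{thm:higher}
Let $2\leq k\leq n-2$ and $\epsilon>0$. There is a smooth metric $g$ on
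$\bbS^n$, with $\|g-g_0\|_{C^1}<\epsilon$ and sectional curvatures in
$(0,1+\epsilon)$, for which a great sphere $\Sigma=\bbS^k$ is totally geodesic
and strictly stable.
\end{theorem}
\begin{proof}
Put $d=n-k\geq2$. In the coordinates $(\sqrt{1-|y|^2}\,p,y)$, with $p\in\Sigma$
and $y\in\R^d$,
\[
 g_0=(1-|y|^2)g_{\bbS^k}+|dy|^2+\frac{\langle y,dy\rangle^2}{1-|y|^2}.
\]
Choose $1$-forms $\alpha_2,\ldots,\alpha_d$ on $\Sigma$ which are not closed and
are supported inside pairwise disjoint closed geodesic balls. Put
$\alpha=\sum_j\alpha_jE_{1j}$, where $E_{1j}\in\mathfrak{so}(d)$ generates the
rotations of the $(1,j)$-plane. Let $g'$ be obtained from $g_0$ by replacing
$|dy|^2$ with $|dy+\sigma\zeta(|y|)\alpha y|^2$. Here $\sigma>0$ is small, and
$\zeta$ equals $1$ near $0$ and vanishes on $[\frac12,\infty)$.

The map $y\mapsto-y$ is an isometry of $g'$. Thus $\Sigma$ is totally geodesic,
and the curvature components along $\Sigma$ with an odd number of normal
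entries vanish. The normal connection is the trivial one plus $\sigma\alpha$.
A parallel section is constant on the complement of the balls, which is
connected since $k\geq2$. Over the $j$th ball, its component in the
$(1,j)$-plane has constant length and vanishes where $d\alpha_j\neq0$. Hence the
section is zero, and the normal connection Laplacian has first eigenvalue
$\lambda_1>0$.

Fix $0<\mu<\min\{1,\lambda_1/k\}$. Write $R$ for the curvature of $g'$, and
define $B$ by
\[
 B(e,e;\nu,\nu)=R(e,\nu,\nu,e)-\mu|e|^2|\nu|^2.
\]
Split $X=e+\nu$ and $Y=e'+\nu'$ into tangential and normal parts. The first
Bianchi identity and~\eqref{eq:RB} give
\[
 (R-R_B)(X,Y,Y,X)=R(e,e',e',e)+R(\nu,\nu',\nu',\nu)+3R(e,e',\nu',\nu)
 +\mu|e\wedge\nu'+\nu\wedge e'|^2.
\]
Since $g'-g_0=O(\sigma)$ in $C^2$, the first three terms add up to
$(1+O(\sigma))(|e\wedge e'|^2+|\nu\wedge\nu'|^2)$, independently of $\mu$. For
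small $\sigma$, both $R$ and $R-R_B$ therefore have their sectional curvatures
in $(0,1+\epsilon)$. Let $g$ be given by Lemma~\ref{lem:lowering}.
By~\eqref{eq:normal}, the second variation of $\Sigma$ is
\[
 \int_\Sigma\big(|\nabla^\perp V^\perp|^2-k\mu|V^\perp|^2\big)
 \geq(\lambda_1-k\mu)\int_\Sigma|V^\perp|^2.
\]
A field with $V^\perp=0$ preserves $\Sigma$, so $\Sigma$ is strictly stable.
\end{proof}

\begin{corollary}\label{cor:all}
For all $n\geq2$ and $1\leq k\leq n-1$, there is a metric of positive sectional
curvature on $\bbS^n$ which carries a nonzero stable stationary integral
$k$-varifold.
\end{corollary}
\begin{proof}
For $k=1$, Cheng~\cite{Che24} constructs, for each $n\geq2$, a positively curved
convex hypersurface of $\R^{n+1}$ containing a stationary bouquet of geodesic
loops whose length has positive second variation in every direction not tangent
to it. For $2\leq k\leq n-2$, use Theorem~\ref{thm:higher}. For $k=n-1\geq2$,
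use Theorem~\ref{thm:main}.
\end{proof}

\section*{AI statement}
This paper, including its proofs, was written by an AI system. No step relies
on a computer calculation.

\end{document}
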